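\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\title{$E$-free graphs are polynomially $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\Pure}{\mathrm{Pure}}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Let $E$ be the tree obtained from the five-vertex path by attaching a leaf to its middle vertex. We show that there is an absolute constant $C$ such that every graph $G$ with no induced copy of $E$ satisfies $\chi(G)\leq \omega(G)^{C}$. This settles the polynomial Gy\'arf\'as-Sumner conjecture for $E$.
\end{abstract}

\section{Introduction}

We write $\chi(G)$ for the chromatic number of a graph $G$, and $\omega(G)$ for its clique number. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. Gy\'arf\'as \cite{G75} and Sumner \cite{S81} conjectured that for every forest $H$, the chromatic number of $H$-free graphs is bounded by a function of their clique number. Call $H$ \emph{good} if this function can be chosen to be a polynomial. The \emph{polynomial Gy\'arf\'as-Sumner conjecture} asserts that every forest is good. Polynomial bounds do not come for free: Bria\'nski, Davies and Walczak \cite{BDW} constructed hereditary classes in which $\chi$ is bounded by a function of $\omega$, but by no polynomial. Moreover, a good forest $H$ must have the \emph{Erd\H{o}s-Hajnal property} \cite{EH89}, meaning that $H$-free graphs contain cliques or independent sets of polynomial size.

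Goodness has been hard to establish even for small trees. Scott, Seymour and Spirkl proved it for star-forests \cite{SSS2} and double stars \cite{SSS3}; see also Liu, Schroeder, Wang and Yu \cite{LSWY}. These results cover all trees that do not contain the five-vertex path $P_5$. For $P_5$ itself, a quasi-polynomial bound was found in \cite{SSS4}, and a polynomial bound was obtained only recently by Nguyen \cite{N25}. Huang and Zhou \cite{HZ} then showed that $P_7$ is good. Together, these theorems apply to all trees on at most six vertices except for two subdivided claws, with legs of lengths $1,1,3$ and $1,2,2$.

This paper is about the second of these, which is known as the graph $E$. It is the path $P_5$ with a leaf attached to the middle vertex. The class of $E$-free graphs contains all $P_5$-free graphs and all claw-free graphs, so its members can have arbitrarily long induced paths and cycles. Their chromatic number is bounded in terms of their clique number by the theorems of Kierstead and Penrice \cite{KP} on trees of radius two and of Scott \cite{S97} on subdivided stars. Huang, Ju and Zhou \cite{HJZ} proved that $E$ has the Erd\H{o}s-Hajnal property. We strengthen both statements by showing that $E$ is good.

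\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $\chi(G)\leq \omega(G)^{C}$ for every $E$-free graph $G$.
\end{theorem}

The proof uses the theorem of \cite{HJZ} as a black box, but it does not use the goodness of $P_5$ or $P_7$. We make no attempt to optimize $C$.

\section{Overview of the proof}

Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A \emph{blockade} of \emph{length} $n$ is a sequence $(X_1,\dots,X_n)$ of disjoint vertex sets, called \emph{blocks}, and its \emph{mass} is $\min_i\chi(X_i)$. It is complete (anticomplete) if its blocks are pairwise complete (anticomplete). It is \emph{dense} if
$$\chi(X_i\setminus N(v))\leq n^{-5}\chi(X_i)\quad\text{for all } i<j \text{ and } v\in X_j.$$

\bigskip
\noindent
\textbf{Previous approach:} A polynomial bound follows by induction if one can always find a complete blockade of some length $n\geq 2$ and mass at least $n^{-C}\chi(G)$. This trade-off between the number and the size of the blocks was used by Tomon \cite{T20} for the Erd\H{o}s-Hajnal property of string graphs, with cardinality in place of chromatic number, and by Nguyen \cite{N25} for colouring. Huang and Zhou \cite{HZ} showed that graphs with no long induced path have dense or anticomplete blockades of polynomial mass. Two obstacles then remain. A dense blockade need not contain a large clique, and an anticomplete blockade gives no information about cliques at all.

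\bigskip
\noindent
\textbf{New ideas:} In Section \ref{sect:anchor} we observe that once a vertex starts an induced two-edge path leading away from a set, its neighbourhood in that set splits into modules. This replaces the bound on the length of induced paths, and in Section \ref{sect:blockades} it lets us adapt the method of \cite{HZ} to $E$-free graphs. In Section \ref{sect:minimal} we turn dense blockades into complete ones. Hence, in a minimal counterexample, all sets of large chromatic number contain anticomplete blockades.

The main new argument is in Sections \ref{sect:clusters} and \ref{sect:colouring}. After discarding a set of small chromatic number, the neighbourhood of each vertex contains many anticomplete cliques of almost maximum size. A random vertex of these cliques is unlikely to be adjacent to other randomly chosen vertices, so it can serve as an end of a copy of $E$. This forces the graph to break into clusters, which dominate each other in a transitive way. We then sort the vertices by a scale $J$. The vertices of scale $J$ split into about $\omega/J$ groups with no domination inside a group, and each group needs only a $(J/\omega)^{2}$ fraction of the colours. Summing over the scales gives a contradiction.

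\bigskip
\noindent
\textbf{Notation:} We identify a vertex set with the subgraph it induces. We write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. Two vertices \emph{touch} if they are equal or adjacent. A vertex $v\notin X$ is \emph{mixed} on $X$ if it has both a neighbour and a non-neighbour in $X$. A set $X\subseteq F$ is a \emph{module} of $F$ if no vertex of $F\setminus X$ is mixed on it. The \emph{anticomponents} of $X$ are the components of its complement. They are pairwise complete, so their chromatic numbers add up to $\chi(X)$.

The symbol $\langle c;\ell;a,a';b,b'\rangle$ denotes a copy of $E$ with edges $c\ell$, $ca$, $aa'$, $cb$, $bb'$. To verify such a copy, it is enough to check these five edges and that none of the other ten pairs touch. Finally, if $a\geq 1$ and $\chi(X)\geq 2ma$, then $X$ contains $m$ disjoint sets of chromatic number at least $a$, as can be seen by grouping the classes of an optimal colouring.

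\section{Anchored vertices}\label{sect:anchor}

Throughout this section, $G$ is an $E$-free graph.

\begin{lemma}\label{lem:mixed}
If a vertex has a neighbour in each of three pairwise anticomplete connected sets not containing it, then it is mixed on at most one of them. In particular, no vertex is mixed on three such sets.
\end{lemma}

\begin{proof}
If $v$ is mixed on a connected set, then the set contains an edge with exactly one end adjacent to $v$. Two such edges and a neighbour of $v$ in the third set form a copy of $E$ with centre $v$.
\end{proof}

Say that $v\notin F$ is \emph{anchored} with respect to $F$ if there is an induced path $vpp'$ such that $p$ and $p'$ are not in $F$ and have no neighbour in $F$.

\begin{lemma}\label{lem:anchor}
Let $v$ be anchored with respect to $F$, and let $D=N(v)\cap F$. Then each anticomponent of $D$ is a module of $F$, and each vertex of $D$ is anchored with respect to $F\setminus D$.
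\end{lemma}

\begin{proof}
If $z\in F$ is mixed on an anticomponent of $D$, then $z\notin D$, and there are nonadjacent $a,b\in D$ such that $z$ is adjacent to $a$ but not to $b$. This gives $\langle v;b;a,z;p,p'\rangle$. A vertex $u\in D$ is anchored by the path $uvp$.
\end{proof}

\begin{lemma}\label{lem:local}
If $\xi\geq 1$ and $\chi(N(v))\leq \xi$ for every $v\in V(G)$, then $\chi(G)\leq 5\xi$.
\end{lemma}

\begin{proof}
Suppose that $G$ is connected and $\chi(G)>5\xi$. We begin with the path argument of Gy\'arf\'as \cite{G87}. Pick a vertex $x_1$, a component $H_1$ of $G-N[x_1]$ with $\chi(H_1)\geq\chi(G)-\xi$, and a vertex $x_2\in N(x_1)$ with a neighbour in $H_1$. Then pick a component $H_2$ of $H_1\setminus N(x_2)$ with $\chi(H_2)\geq \chi(G)-2\xi$, and a vertex $x_3\in H_1\cap N(x_2)$ with a neighbour in $H_2$. Let $F\subseteq H_2$ be minimal with $\chi(F)=\chi(H_2)$. Extend $x_1x_2x_3$ by a shortest path from $x_3$ to $F$ in $H_2\cup\{x_3\}$, and let $x$ be the last vertex of the resulting path that is not in $F$. Then $x$ is anchored with respect to $F$, and $D=N(x)\cap F$ is nonempty. Fix $u\in D$ and put $D'=(N(u)\cap F)\setminus D$.

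Colour $F-u$ with $\chi(F)-1$ colours. By Lemma \ref{lem:anchor}, for each anticomponent $A$ of $D$, we can recolour the module $A-u$ with $\chi(A-u)$ of the colours that already appear on it. After this, the set $\Gamma$ of colours on $D-u$ has size at most $\chi(D)\leq\xi$.

By Lemma \ref{lem:anchor} again, each anticomponent $A$ of $D'$ is a module of $F\setminus D$. If at least $\chi(A)$ colours outside $\Gamma$ appear on $A$, recolour $A$ with $\chi(A)$ of them. The colouring remains proper, and now at most $\chi(D')\leq \xi$ colours outside $\Gamma$ appear on $D'$. So $u$ sees at most $2\xi$ colours. As the colouring does not extend to $u$, we have $\chi(F)-1\leq 2\xi$. Thus $\chi(G)\leq 4\xi+1\leq 5\xi$, a contradiction.
\end{proof}

\section{Dense or anticomplete blockades}\label{sect:blockades}

By the theorem of Huang, Ju and Zhou \cite{HJZ}, there is an integer $d\geq 7$ such that every $E$-free graph on $m$ vertices has a clique or an independent set of size at least $m^{2/d}$. Fix such a $d$, and let $b=93d$. The goal of this section is the following result.

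\begin{theorem}\label{thm:blockade}
Let $n\geq 2$ be an integer, and let $G$ be an $E$-free graph with $\chi(G)\geq n^{b}$. Then $G$ has a dense or an anticomplete blockade of length $n$ and mass at least $n^{-b}\chi(G)$.
\end{theorem}

The corresponding statement for paths is \cite[Theorem 2.1]{HZ}. Both the refinement procedure and the sampling argument below are taken from that proof, and the lemmas of the previous section supply what is specific to $E$.

A vertex $v\notin R$ is \emph{$e$-pure} to $R$ if it has no neighbour in $R$, or $\chi(R\setminus N(v))\leq e$. This property passes to subsets of $R$. An \emph{$(e,p)$-chain} is a blockade $(R_1,\dots,R_k)$ of mass at least $p$ such that each vertex of $R_j$ is $e$-pure to $R_i$ whenever $i<j$.

\begin{lemma}\label{lem:chain}
Let $m\geq 20$ be an integer, and let $G$ be an $E$-free graph with $\chi(G)\geq m^{93}$. Then for some $e\geq m^{-93}\chi(G)$, there is an $(e,m^{20}e)$-chain of length $m$ in $G$.
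\end{lemma}

\begin{proof}
Let $\rho=m^{20}$ and $e_0=m^{-93}\chi(G)\geq 1$. Suppose that for all $e\geq e_0$, every $(e,\rho e)$-chain has length less than $m$.

Say that a vertex $v\notin F$ has \emph{rank $0$} with respect to $F$ if it is anchored. It has \emph{rank $1$} if it has a neighbour outside $F$ with no neighbour in $F$. Every $v\notin F$ has \emph{rank $2$}. Rank $r$ implies all higher ranks, and it is preserved if $F$ is replaced with a subset. Also,
\begin{equation}\label{eq:rank}
\begin{gathered}
\text{if $v$ has rank $r$ with respect to $F$, then each vertex of $F\cap N(v)$}\\
\text{has rank $\max\{r-1,0\}$ with respect to $F\setminus N(v)$.}
\end{gathered}
\end{equation}
For $e\geq e_0$ and $L\geq \rho e$, consider the following two statements.
\begin{description}
\item[$\Split(r,e,L)$:] If $v$ has rank $r$ with respect to $P$, and both $P\cap N(v)$ and $P\setminus N(v)$ have chromatic number at least $L$, then $P$ contains an $(e,\rho e)$-chain of length at least $2$ that covers $P$ up to a set of chromatic number less than $L$.
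\item[$\Pure(r,e,L)$:] Every set $F$ contains a possibly empty $(e,\rho e)$-chain that covers $F$ up to a set of chromatic number less than $L$, such that each vertex of rank $r$ with respect to $F$ is $e$-pure to each block.
\end{description}

\noindent\emph{Step 1: $\Split(0,e_0,m^{22}e_0)$ holds.} Call an anticomponent of $P\cap N(v)$ small if its chromatic number is less than $\rho e_0$. The union of the small ones has chromatic number less than $2m\rho e_0\leq m^{22}e_0$, as otherwise we could group them into a complete blockade of length $m$ and mass at least $\rho e_0$. In particular, not all of them are small. By Lemma \ref{lem:anchor}, the other anticomponents, followed by $P\setminus N(v)$, form the required chain.

\medskip
\noindent\emph{Step 2: $\Pure(r,e,L)$ implies $\Split(r+1,e,L)$.} Apply $\Pure(r,e,L)$ to $P\setminus N(v)$. The chain we get is nonempty, and by (\ref{eq:rank}) we can append $P\cap N(v)$ to it.

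\medskip
\noindent\emph{Step 3: $\Split(r,e,L)$ implies $\Pure(r,2L,m^{23}L)$.} If $\chi(F)<\rho e$, take the empty chain. Otherwise, start with the chain $(F)$ and repeat the following move for as long as possible. Choose a block $P$, a possibly empty set $D\subseteq P$ with $\chi(D)<L$, and a vertex of rank $r$ with respect to $P\setminus D$ whose neighbourhood and non-neighbourhood in $P\setminus D$ both have chromatic number at least $L$. Replace $P$ with the chain that $\Split(r,e,L)$ gives in $P\setminus D$. The result is a longer $(e,\rho e)$-chain, and the vertices lost have chromatic number less than $2L$. Hence there are fewer than $m$ moves.

For each block $P$ of the final chain, let
$$U_P=\{v\in P:\chi(P\cap N(v))<2L\},\qquad V_P=\{v\in P:\chi(P\setminus N(v))<2L\}.$$
Lemma \ref{lem:local} gives $\chi(U_P)\leq 10L$. Also, $\chi(V_P)<4m\rho L$, since otherwise $V_P$ contains a $(2L,2\rho L)$-chain of length $m$. Let $R_P=P\setminus(U_P\cup V_P)$. The sets $R_P$ with $\chi(R_P)\geq 2\rho L$ form a $(2L,2\rho L)$-chain. The vertices of $F$ that it misses have chromatic number at most $m(12+4m\rho+2\rho)L<m^{23}L$.

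Now let $y$ have rank $r$ with respect to $F$, and let $D=P\cap N(y)$. If $\chi(D)\geq L$, then $\chi(P\setminus N(y))<L$, because no move is possible. If $\chi(D)<L$, then by (\ref{eq:rank}) each $v\in D$ has rank $r$ with respect to $P\setminus D$. As no move is possible with $D$ and $v$, we get $v\in U_P\cup V_P$, so $y$ has no neighbour in $R_P$. In both cases $y$ is $2L$-pure to $R_P$. This completes Step 3.

\medskip
Put $L_i=m^{22+23i}e_0$. Starting from Step 1 and alternating Steps 3 and 2, we arrive at $\Pure(2,2L_2,L_3)$. Since $\chi(G)=m^{2}L_3$, there are $m$ disjoint sets of chromatic number at least $L_3$. Apply $\Pure(2,2L_2,L_3)$ to each of them, and keep one block from each chain. These blocks form a $(2L_2,2\rho L_2)$-chain of length $m$, a contradiction.
\end{proof}

We also need the following consequence of the greedy algorithm for set cover.

\begin{lemma}[{\cite[Lemma 2.4]{HZ}}]\label{lem:measure}
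If a nonempty vertex set $X$ is partitioned into $\ell$ nonempty classes, then there is a probability distribution $\mu$ on the classes such that $\mu(U)\leq (1+\ln \ell)\chi(U)/\chi(X)$ whenever $U$ is a union of classes.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:blockade}]
Let $m=n^d\geq 128$, and let $(B_1,\dots,B_m)$ be the $(e,m^{20}e)$-chain from Lemma \ref{lem:chain}. The \emph{pattern} of $v\in B_j$ is the vector in $\{0,1\}^{j-1}$ whose $i$-th entry is $1$ if and only if $v$ has a neighbour in $B_i$. By Lemma \ref{lem:measure}, there is a distribution $\mu_j$ on the patterns occurring in $B_j$ such that $\mu_j(U)\leq m\chi(U)/\chi(B_j)$ for each union $U$ of pattern classes. Draw $\sigma_j$ from $\mu_j$, independently for all $j$. Define a graph $H$ on $[m]$ by joining $i<j$ if $\sigma_j(i)=1$.

For $I\subseteq [m]$, let $B_j(I)$ be the set of vertices of $B_j$ whose pattern agrees with $\sigma_j$ on $I\cap[j-1]$. For each $j$ there are at most $m^{6}$ ways to prescribe at most five entries of a pattern. So with probability at least $1-m^{-2}$,
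\begin{enumerate}
\item[(a)] $\mu_j(B_j(I))\geq m^{-9}$ whenever $j\in I$ and $|I|=6$.
\end{enumerate}
Next, for $|I|=2n$, $\tau\in\{0,1\}$ and $j\in I$, let $U_j(I,\tau)$ be the set of vertices of $B_j$ whose pattern is equal to $\tau$ on $I\cap [j-1]$. Call $(I,\tau)$ \emph{poor} if $\mu_j(U_j(I,\tau))<m^{-4}$ for at least $n$ indices $j\in I$. If $(I,\tau)$ is poor, then the probability that $\sigma_j(i)=\tau$ for all $i<j$ in $I$ is at most $m^{-4n}$. There are at most $2m^{2n}$ pairs, so with probability more than $1/2$,
\begin{enumerate}
\item[(b)] this happens for no poor pair.
\end{enumerate}
Fix an outcome satisfying (a) and (b).

We claim that $H$ is $E$-free. Let $|I|=6$. By (a), we have $\chi(B_j(I))\geq m^{-10}\chi(B_j)>5e$ for $j\in I$. Choose vertices $v_j\in B_j(I)$ in decreasing order of $j\in I$. An already chosen vertex $v_k$ has no neighbour in $B_j$ if $jk\notin E(H)$, and satisfies $\chi(B_j\setminus N(v_k))\leq e$ otherwise. So we can make these six vertices induce a copy of $H[I]$, which proves the claim.

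As $m^{2/d}\geq 2n$, there is a set $I$ of size $2n$ that is independent ($\tau=0$) or a clique ($\tau=1$) in $H$. By (b), the pair $(I,\tau)$ is not poor. Hence $n$ of the sets $U_j(I,\tau)$ have chromatic number at least $m^{-5}\chi(B_j)\geq m^{15}e\geq n^{-b}\chi(G)$. They form an anticomplete blockade if $\tau=0$, and a dense blockade if $\tau=1$.
\end{proof}

\section{Minimal counterexamples}\label{sect:minimal}

Set
$$\beta=2b+2,\qquad C=10^{8}\beta,\qquad \eps=10^{-6},\qquad n_0=1/\eps.$$
Note that $n_0^{-\beta/C}\geq 1-\eps$ and $(1-\eps)^C\leq 1/10$. For the rest of the paper, suppose that Theorem \ref{thm:main} fails for this $C$, and let $G$ be a counterexample with the fewest vertices. Write $\omega=\omega(G)$ and $T=\chi(G)$. Then $\omega\geq 2$ and $T>\omega^C$, and by minimality,
\begin{equation}\label{eq:min}
\chi(X)\leq T\left(\omega(X)/\omega\right)^{C}\quad\text{for every } X\subseteq V(G).
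\end{equation}

The next proof starts like that of \cite[Lemma 4.1]{HZ}, by taking a longest dense blockade and marking vertices in its later blocks. Lemma \ref{lem:mixed} then makes the blockade complete.

\begin{lemma}\label{lem:nodense}
There is no dense blockade in $G$ of length $m\geq 8$ and mass at least $m^{-\beta}T$.
\end{lemma}

\begin{proof}
Let $(S_1,\dots,S_m)$ be such a blockade with $m$ maximum. Choosing one vertex from each block greedily, starting from $S_m$, gives a clique. So $m\leq \omega$ and $T>m^C$. Let $n=8m^2\leq m^3$.

For $j=m,m-1,\dots,1$, we find pairwise anticomplete connected sets $P_{j,1},\dots,P_{j,n}\subseteq S_j$, and mark one vertex in each. Let $S_j'$ be the set of vertices of $S_j$ adjacent to all marked vertices in later blocks. There are at most $8m^3$ marked vertices, so
$$\chi(S_j')\geq (1-8m^{-2})\chi(S_j)\geq m^{-\beta}T/2\geq n^b.$$
Theorem \ref{thm:blockade} gives a blockade in $S_j'$ of length $n$ and mass at least $n^{-b}m^{-\beta}T/2\geq n^{-\beta}T$. It is not dense, by the choice of $m$, so it is anticomplete. Let $P_{j,a}$ be a component of its $a$-th block with maximum chromatic number. Then $\chi(P_{j,a})\geq m^{-3\beta}T$.

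If $j<k$, then each $v\in P_{j,a}$ has a neighbour in each of $P_{k,1},\dots,P_{k,n}$. By Lemma \ref{lem:mixed}, it is complete to all of these sets with at most one exception. Partition $P_{j,a}$ into at most $(n+1)^m$ classes according to the exceptions for all $k>j$, and let $\mu_{j,a}$ be the distribution from Lemma \ref{lem:measure}. As $1+m\ln(n+1)\leq m^2$, it satisfies $\mu_{j,a}(U)\leq m^2\chi(U)/\chi(P_{j,a})$.

Choose $a_1,\dots,a_m\in[n]$ uniformly and independently. Let $X_j$ be the set of vertices of $P_{j,a_j}$ that are complete to $P_{k,a_k}$ for all $k>j$. The expectation of $1-\mu_{j,a_j}(X_j)$ is at most $m/n$. By Markov's inequality and $2m^2/n<1$, there is a choice with $\mu_{j,a_j}(X_j)\geq 1/2$ for every $j$. Then $(X_1,\dots,X_m)$ is a complete blockade of mass at least $m^{-3\beta-3}T$. By (\ref{eq:min}),
$$\omega\geq \sum_{j=1}^m\omega(X_j)\geq m^{1-(3\beta+3)/C}\omega>\omega,$$
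a contradiction.
\end{proof}

\begin{corollary}\label{cor:anti}
Let $n$ be an integer with $8\leq n\leq \max\{\omega,n_0\}$. Every set $X$ with $\chi(X)\geq n^{-b-2}T$ contains $n$ pairwise anticomplete cliques, each of size at least $n^{-\beta/C}\omega$.
\end{corollary}

\begin{proof}
We have $T>\omega^C\geq n^{\beta}$, so $\chi(X)\geq n^b$. Theorem \ref{thm:blockade} gives a blockade in $X$ of length $n$ and mass at least $n^{-\beta}T$, and it is anticomplete by Lemma \ref{lem:nodense}. Apply (\ref{eq:min}) to its blocks.
\end{proof}

\section{Clusters}\label{sect:clusters}

Call a clique \emph{large} if it has at least $(1-\eps)\omega$ vertices. By (\ref{eq:min}), a set with no large clique has chromatic number at most $T/10$. Let
$$V_1=\{v\in V(G):\chi(N(v))\geq n_0^{-b-2}T\}.$$
By Lemma \ref{lem:local}, $\chi(V(G)\setminus V_1)\leq T/10$. In particular, $V_1$ is nonempty. For each $v\in V_1$, use Corollary \ref{cor:anti} to fix $n_0$ pairwise anticomplete large cliques in $N(v)$. Since $v$ extends a large clique, we have $\omega\geq 1/\eps$. So a uniformly random vertex of a large clique equals a given vertex with probability at most $2\eps$.

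Let $\nu_v$ be the distribution obtained by picking one of the $n_0$ cliques of $v$ uniformly, and then a uniform vertex of it. Call a distribution \emph{sparse} if it is a convex combination of the distributions $\nu_v$. Call it \emph{spread} if it is a convex combination of uniform distributions on large cliques. Sparse distributions are spread. For a sparse $\mu$, let
$$Z(\mu)=\{x\in V(G):\mu(N[x])>0.02\}.$$

\begin{lemma}\label{lem:sparse}
Let $\mu$ be sparse. Then $\omega(Z(\mu))\leq 51\eps\omega$. Also, a vertex drawn from $\mu$ touches an independent vertex drawn from a spread distribution with probability at most $4\eps$.
\end{lemma}

\begin{proof}
Let $K$ be a clique and $v\in V_1$. Each of the $n_0$ cliques of $v$ is complete to at most $\eps\omega$ vertices of $K$. Each $x\in K$ either lies in one of these cliques and touches no other, or is mixed on at most two of them by Lemma \ref{lem:mixed}. Therefore,
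$$\sum_{x\in K}\mu(N[x])\leq \eps\omega+2\eps|K|$$
holds for $\mu=\nu_v$, and hence for all sparse $\mu$. Taking $K\subseteq Z(\mu)$ gives the first statement, and taking $K$ large gives the second.
\end{proof}

Let $Q\subseteq V_1$ be a large clique. A \emph{spur} of $Q$ is a random pair $(q,s)$, where $q$ is uniform in $Q$ and $s$ is drawn from $\nu_q$. Thus $qs$ is an edge, and the distribution of $s$ is sparse. A vertex $x\in V_1$ \emph{belongs to} $Q$ if, with probability at least $0.9$, it is adjacent to $q$ and does not touch $s$. Some vertex of $Q$ belongs to $Q$, because a uniform vertex of $Q$ equals $q$ or touches $s$ with probability at most $6\eps$.

\begin{lemma}\label{lem:far}
Let $Q,Q'\subseteq V_1$ be large cliques such that no vertex of $Q'$ belongs to $Q$. Then independent uniform vertices of $Q$ and $Q'$ touch with probability at most $500\eps$.
\end{lemma}

\begin{proof}
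Let $x$ be uniform in $Q'$, and draw $t$ from $\nu_x$. Independently of these and of each other, take spurs $(q,s)$ and $(q',s')$ of $Q$. If $x$ is adjacent to $q$ and does not touch $q'$, then we obtain $\langle q;s;x,t;q',s'\rangle$ unless one of the nine remaining pairs touches. Each of these pairs consists of independent vertices, one sparse and one spread. So this event has probability at most $36\eps$.

Given $x$, let $p(x)$ and $r(x)$ be the probabilities that $x$ touches $q$ and $s$, respectively. Allowing for $x=q$, we have shown that $\mathbb{E}[p(1-p)]\leq 38\eps$. Also, $\mathbb{E}[r]\leq 4\eps$. Since $x$ does not belong to $Q$, we have $p-2\eps-r<0.9$, which implies $p(1-p)\geq 0.09p-r$. Hence $\mathbb{E}[p]\leq 42\eps/0.09<500\eps$.
\end{proof}

Now define large cliques $Q_1,Q_2,\dots$ and disjoint sets $A_1,A_2,\dots$, which we call \emph{clusters}. As long as $V_1\setminus(A_1\cup\dots\cup A_{i-1})$ contains a large clique, let $Q_i$ be one, and let $A_i$ consist of the vertices of this set that belong to $Q_i$. Each $A_i$ is nonempty, so the process stops. Let $V_2=\bigcup_i A_i$. Then $V_1\setminus V_2$ has no large clique. If $i<k$, then no vertex of $Q_k$ belongs to $Q_i$, so Lemma \ref{lem:far} applies to this pair.

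From now on, $(q_i,s_i)$ and $(q_i',s_i')$ denote spurs of $Q_i$, and $\pi_i$ is the distribution of $s_i$. All spurs and other random vertices are drawn independently. Call a pair of independent random vertices \emph{generic} if one is sparse and the other is spread, or if they are uniform in $Q_i$ and $Q_k$ for some $i\neq k$. By Lemmas \ref{lem:sparse} and \ref{lem:far}, a generic pair touches with probability at most $0.0005$.

Let $x\in A_i$ and $k\neq i$. Say that $x$ \emph{covers} $k$ if it is adjacent to both $q_k$ and $s_k$ with probability at least $0.98$. Say that $x$ \emph{avoids} $k$ if it touches neither of them with probability at least $0.98$. The vertices covering $k$ lie in $Z(\pi_k)$.

\begin{lemma}\label{lem:dichotomy}
If $x\in A_i$ and $k\neq i$, then $x$ either covers or avoids $k$.
\end{lemma}

\begin{proof}
Draw $t$ from $\nu_x$. Let $\mathcal{M}$ be the event that $x$ touches exactly one of $q_k,s_k$, or exactly one of $q_k,q_k'$. If $\mathcal{M}$ occurs, then there is an edge $aa'$ among these three vertices such that $x$ is adjacent to $a$ and does not touch $a'$. Independently of $\mathcal{M}$, with probability at least $0.9$, the vertex $x$ is adjacent to $q_i$ and does not touch $s_i$. If both events occur, then we obtain $\langle x;t;q_i,s_i;a,a'\rangle$ unless one of eleven generic pairs touches. These are $tq_i$, $ts_i$, and the pairs between $\{t,q_i,s_i\}$ and $\{q_k,s_k,q_k'\}$. Hence $\mathbb{P}(\mathcal{M})\leq 0.0055/0.9<0.007$.

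If $p$ is the probability that $x$ touches $q_k$, then $2p(1-p)\leq\mathbb{P}(\mathcal{M})$. So $p<0.007$ or $p>0.993$. In the first case, $x$ touches $q_k$ or $s_k$ with probability less than $0.014$. In the second, it touches both with probability more than $0.986$, and equals one of them with probability at most $4\eps$.
\end{proof}

The remaining copies of $E$ are all found by a union bound. Each of the required adjacencies and non-adjacencies will be given, or will come from one of the following sources:
\begin{itemize}
\item a vertex belongs to some $Q_i$ (used at most three times, each failing with probability at most $0.1$);
\item a vertex covers or avoids an index, or lies outside some $Z(\mu)$ (at most ten times, each failing with probability at most $0.02$);
\item a pair is generic (at most ten times, each failing with probability at most $0.0005$).
\end{itemize}
So all requirements hold together with positive probability. We refer to this by saying that the copy \emph{appears}.

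\begin{lemma}\label{lem:transitive}
Suppose that $x\in A_h$ covers $i$, and $y\in A_i$ avoids $h$. Then $x$ is adjacent to $y$, and $x$ covers every index that $y$ covers.
\end{lemma}

\begin{proof}
If $x$ and $y$ are nonadjacent, then $\langle x;s_i';q_h,s_h;q_i,y\rangle$ appears. Indeed, $x$ belongs to $Q_h$ and covers $i$, while $y$ belongs to $Q_i$ and avoids $h$, and the remaining five pairs are generic.

Now let $y$ cover $k$, so that $k\notin\{h,i\}$. If $x$ does not cover $k$, then it avoids $k$ by Lemma \ref{lem:dichotomy}, and $\langle x;s_i';q_h,s_h;y,q_k\rangle$ appears.
\end{proof}

For $x\in A_i$, let $I(x)$ consist of $i$ and the indices covered by $x$. Call $x\in A_i$ and $y\in A_k$ \emph{partners} if $x$ covers $k$ and $y$ covers $i$. Let $Y$ be the set of vertices $x\in V_2$ that have a partner $y$ with $|I(y)|\leq |I(x)|$.

\begin{lemma}\label{lem:partners}
The set $Y$ contains no large clique.
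\end{lemma}

\begin{proof}
Suppose that $Q\subseteq Y$ is a large clique. For each $x\in Q$, fix a partner $y(x)$ as in the definition of $Y$, and let $i(x)$ and $k(x)$ be the indices of the clusters containing $x$ and $y(x)$. By Lemma \ref{lem:sparse}, each set $Z(\mu)$ contains at most $52\eps|Q|$ vertices of $Q$. Choosing at random, we therefore find distinct $x,x'\in Q$ such that $x'\notin Z(\nu_x)$, the vertex $x'$ covers neither $i(x)$ nor $k(x)$, and $x$ covers neither $i(x')$ nor $k(x')$.

Let $i=i(x)$ and $i'=i(x')$. If $i\neq i'$, then $x$ avoids $i'$ and $x'$ avoids $i$. So $\langle x;t;q_i,s_i;x',q_{i'}\rangle$ appears, where $t$ is drawn from $\nu_x$. Thus $i=i'$.

Now $y(x)$ covers $i$, and $x'\in A_i$ avoids $k(x)$. Lemma \ref{lem:transitive} gives $I(x')\subseteq I(y(x))$, and the inclusion is proper because of the index $k(x)$. Hence $|I(x')|<|I(y(x))|\leq |I(x)|$. By symmetry, also $|I(x)|<|I(x')|$, which is impossible.
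\end{proof}

\section{The colouring}\label{sect:colouring}

Let $W=V_2\setminus Y$ and $W_i=W\cap A_i$. Each of the sets $V(G)\setminus V_1$, $V_1\setminus V_2$ and $Y$ has chromatic number at most $T/10$. So the following lemma is all that is left to prove.

\begin{lemma}\label{lem:final}
We have $\chi(W)\leq T/10$.
\end{lemma}

\begin{proof}
Let $D_k$ be the set of vertices of $W$ that cover $k$, and let $g(k)=\omega(D_k)\leq 51\eps\omega$. No two vertices of $W$ are partners, since one of them would lie in $Y$. So each vertex of $W_i$ avoids the index of the cluster of each vertex of $D_i$. By Lemma \ref{lem:transitive}, $D_i$ is complete to $W_i$, and if some vertex of $W_i$ covers $k$, then $D_i\subseteq D_k$. Therefore,
\begin{equation}\label{eq:potential}
g(k)\geq g(i)+\omega(W_i\cap D_k)\quad\text{whenever some vertex of $W_i$ covers $k$.}
\end{equation}

Let $y\in W_i$. Among $\nu_y$ and the distributions $\pi_k$ for which $y$ covers $k$, let $\mu_y$ be one that minimizes $\omega(W_i\cap Z(\mu_y))$, and let $j(y)$ be this minimum. Then $\mu_y$ is sparse and $\mu_y(N(y))\geq 0.98$. In particular $y\in Z(\mu_y)$, so $1\leq j(y)\leq 51\eps\omega$. By Lemma \ref{lem:dichotomy}, $W_i\cap Z(\pi_k)=W_i\cap D_k$ for $k\neq i$. So (\ref{eq:potential}) gives
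\begin{equation}\label{eq:jump}
g(k)\geq g(i)+j(y)\quad\text{whenever $y\in W_i$ covers $k$.}
\end{equation}

Partition $W$ into \emph{groups} by assigning to $y\in W_i$ the pair $(J,\lfloor g(i)/J\rfloor)$, where $J$ is the power of $2$ with $J\leq j(y)<2J$. Fix $J$ and let $n=\lceil \omega/J\rceil$. Then $1000\leq n\leq \omega$, and at most $51\eps\omega/J+1\leq n$ groups have first coordinate $J$. Let $U$ be one of them. By (\ref{eq:jump}), each vertex of $U$ avoids the index of every other cluster that meets $U$. We need two properties of $U$.

\begin{enumerate}
\item[(i)] \emph{If $u,u'\in U\cap W_i$ are distinct and nonadjacent, then $u'\in Z(\mu_u)$ or $u\in Z(\mu_{u'})$.}

Otherwise, draw $t$ from $\mu_u$ and $t'$ from $\mu_{u'}$. Then $t$ is adjacent to $u$ with probability at least $0.98$, and likewise for $t'$ and $u'$. As $u$ and $u'$ both belong to $Q_i$, the copy $\langle q_i;s_i;u,t;u',t'\rangle$ appears.

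\item[(ii)] \emph{If $y\in U\cap W_h$, and $u,u'\in U\setminus W_h$ are distinct nonadjacent neighbours of $y$, then $u$ and $u'$ lie in the same cluster.}

Otherwise, let $u\in W_i$. Both $u$ and $u'$ avoid $h$, and both $y$ and $u'$ avoid $i$. So $\langle y;u';q_h,s_h;u,q_i\rangle$ appears.
\end{enumerate}

Let $y\in U\cap W_h$, and let $X$ be either $N(y)\cap U\cap W_h$ or $(N(y)\cap U)\setminus W_h$. We claim that $\chi(X)<n^{-b-2}T$. If not, then by Corollary \ref{cor:anti}, $X$ contains two anticomplete cliques $K$ and $K'$, each of size at least $n^{-1/2}\omega>4J$. The set $K\cup K'$ lies in a single $W_i$: this is trivial for the first choice of $X$, and follows from (ii) for the second. For $u\in K\cup K'$, every clique in $W_i\cap Z(\mu_u)$ has at most $j(u)<2J$ vertices. Counting the pairs in $K\times K'$ by (i), we get
$$|K||K'|\leq 2J|K|+2J|K'|<|K||K'|.$$
This contradiction proves the claim.

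Thus all neighbourhoods in $U$ have chromatic number at most $2n^{-b-2}T$, and this bound is at least $1$. By Lemma \ref{lem:local}, $\chi(U)\leq 10n^{-b-2}T$. So the groups with first coordinate $J$ can be coloured with at most $10n^{-b-1}T\leq 10TJ/\omega$ colours in total. Summing over the powers of two $J\leq 51\eps\omega$ gives $\chi(W)\leq 1020\eps T\leq T/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The minimal counterexample $G$ is the union of the four sets $V(G)\setminus V_1$, $V_1\setminus V_2$, $Y$ and $W$, each of chromatic number at most $T/10$. This contradicts $\chi(G)=T$. Hence the theorem holds with $C=2\cdot 10^8(93d+1)$.
\end{proof}

\end{document}
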